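\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newcommand{\md}{{\mathrm d}}
\newcommand{\ord}{\mathop{\mathrm{ord}}}
\newcommand{\val}{\mathop{\mathrm{val}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\Frac}{\mathop{\mathrm{Frac}}}
\newcommand{\e}{\epsilon}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\tl}{\tilde{\lambda}}

\begin{document}
\begin{center}
{\LARGE Rigidity of Deformed General Relativity\\[1mm] at Finite Derivative Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The effective action of a modified Hamiltonian constraint is regained to all
perturbative orders, for vacuum gravity in four dimensions without symmetry
reduction. The constraint is assumed to be real, spatially covariant and first
class, to have the classical Lorentzian limit, and to contain finitely many
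spatial derivatives of the metric and its momentum. Its momentum dependence
and structure functions are otherwise arbitrary. Three results follow:
(i) Both polarizations of gravitational waves share one quadratic light cone.
(ii) A formal local field redefinition turns the action into the
Einstein--Hilbert action. (iii) Every non-trivial correction, including every
higher-curvature term, therefore requires derivatives of unbounded order in
the constraint. In particular, the known chiral deformations of general
relativity have no real Lorentzian counterpart in this class.
\end{abstract}

\section{Introduction}

Canonical approaches to quantum gravity usually deliver their corrections as
modified constraints. Consistency requires the constraints to remain first
class, but their brackets need not keep the classical form. Models of loop
quantum gravity suggest that the Hamiltonian constraint $H[N]$ and the
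diffeomorphism constraint $D[N^i]$ obey
\begin{equation}\label{HH}
 \{H[N_1],H[N_2]\}=D[\beta g^{ij}(N_1\partial_jN_2-N_2\partial_jN_1)]
\end{equation}
with a phase-space function $\beta$ whose classical value is one. Bojowald and
Paily \cite{BP} asked which actions go with such brackets. They regained the
Lagrangian to second order in the normal velocity of the metric and described
how $\beta$ scales the higher orders. They left open which higher-order terms
can be completed to a consistent theory, especially when the constraint
contains spatial derivatives of the momentum.

New theories do occur in this last case. In Euclidean signature, or with
complex fields, there are infinitely many inequivalent first-class constraints
with only one derivative of the momentum \cite{Bengtsson,Krasnov}. A
uniqueness argument that allows such terms must therefore use reality and
Lorentzian signature.

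In this article we give such an argument. It covers all perturbative
modifications of finite derivative order, whether they close in the form
(\ref{HH}) or in any other way. The theorem, stated in
Sec.~\ref{s:Assumptions}, says that their action is equivalent to the
Einstein--Hilbert action. Instead of solving the closure condition term by
term, we study what it implies for short waves on a generic background.
Closure makes the frequency grow at most linearly with the wave number, and
Lorentzian reality makes the wave equation symmetric
(Sec.~\ref{s:Dispersion}). We then show that no curvature correction and no
birefringence is compatible with these properties (Sec.~\ref{s:Regaining}).

\section{Overview of uniqueness results and known deformations}

\subsection{Prescribed brackets}

For $\beta=1$ the classical dynamics was regained in \cite{Kuchar,HKT}.
Cuttell and Sakellariadou \cite{CS} extended the analysis of \cite{BP} to all
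orders in the momenta, for constraints without momentum derivatives. The
possibility of absorbing $\beta$ in the algebroid of hypersurface deformations
was studied in \cite{Algebroid}. Emergent modified gravity \cite{EMG} admits
more general structure functions and has led to new symmetry-reduced theories.

\subsection{Closure alone}

Farkas and Martinec \cite{FM} dropped the prescribed algebra, for an
ultralocal quadratic kinetic term. Gomes and Shyam \cite{GS} allowed
derivatives in the kinetic term but kept it quadratic in the momenta. This is
the closest earlier uniqueness result known to us. The chiral theories of
\cite{Bengtsson,Krasnov} lie outside these classes. Krasnov and Mitsou
\cite{KM} found obstructions to real Lorentzian versions of them within
particular families of actions.

Barnich, Brandt and Henneaux \cite{BBH1,BBH2} showed that the consistent local
perturbations of the Einstein--Hilbert action are curvature invariants. We use
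their theorem, and our task is to exclude all the invariants it allows. Cubic
and quartic ones have been restricted in \cite{CEMZ,CRG} by postulating
causality or a Regge bound. Here the required high-frequency bound is derived
from closure.

\section{Constraints and linearized observables}

\subsection{Assumptions}\label{s:Assumptions}

We set $16\pi G=1$ and $g=\det g_{ij}$, keep
$D[N^i]=\int\md^3x\,\pi^{ij}{\cal L}_{\vec N}g_{ij}$, and write
\[
 H_\Lambda=\frac{\pi^{ij}\pi_{ij}-\frac12(\pi^i_i)^2}{\sqrt g}
 -\sqrt g\,({}^{(3)}\!R-2\Lambda)\,.
\]
The modified constraint is a formal series
$H=H_\Lambda+\sum_{n\geq1}\e^nH_n$ with three properties.
\begin{itemize}
\item[(a)] Each $H_n$ is a real spatial scalar density, polynomial in
 $\pi^{ij}$, the spatial curvature and their covariant derivatives. Parity and
 time reversal may be broken.
\item[(b)] At each order in $\e$, $\{H[N_1],H[N_2]\}$ is a combination of $H$,
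 $D_i$ and their derivatives, with local coefficients.
\item[(c)] The order of the derivatives of $g_{ij}$ and $\pi^{ij}$ in $H_n$ has
 a bound independent of $n$.
\end{itemize}
Condition (c) does not limit the number of factors in a term. It holds for the
Taylor series of any smooth function of $\pi^{ij}$, ${}^{(3)}\!R_{ij}$ and
finitely many of their derivatives.

We work in a coordinate patch, with $(g_{ij},N,N^i)$ near their Minkowski
values. A local function is a polynomial in $\pi^{ij}$ and derivatives of the
fields, with coefficients smooth in $x^\mu$, $g_{ij}$, $N$ and $N^i$. Let
\[
 S=\int\md^4x\,(\pi^{ij}\dot g_{ij}-NH-N^iD_i)\,,
\]
and let $S_\Lambda$ be the same action with $H_\Lambda$.

\medskip\noindent{\bf Theorem.} {\em Assume (a)--(c). There is a redefinition
of $(g_{ij},\pi^{ij},N,N^i)$, given by power series in $\e$ with local
coefficients and equal to the identity at $\e=0$, which maps $S$ to
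$S_{\Lambda(\e)}$ up to boundary terms. Here $\Lambda(\e)=\Lambda+O(\e)$ is a
constant. Moreover, the characteristic polynomial (\ref{Fresnel}) of
gravitational waves is the square of a quadratic form.}

\subsection{Generic backgrounds and symbols}\label{s:Symbols}

Give weight one to $\pi^{ij}$ and to each derivative. The evolution equations
eliminate time derivatives of $g_{ij}$ and $\pi^{ij}$. The classical
constraints can be solved for $\partial_3^2g_{11}$ and $\partial_3\pi^{i3}$.
By iteration in $\e$, the modified constraints eliminate the same variables
and their spatial derivatives. By (b) there are no further relations. We call
the remaining variables of positive weight {\em jets}. On-shell functions form
the ring
\[
 {\cal A}={\cal P}[[\e]]\,,\qquad {\cal P}=F[{\rm jets}]\,,\qquad
 F={\mathbb R}(g_{ij},\sqrt g,N,N^i)\,,
\]
on which the $\partial_\mu$ act as commuting, $\e$-dependent derivations.

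Let $K$ be the field generated by ${\cal P}$, $k_i$ and
$|k|=(g^{ij}k_ik_j)^{1/2}$. Let $K_d$ be its part homogeneous of degree $d$ in
$(k_i,|k|)$. The sums $a=\sum_{d\leq d_0}a_d$ with $a_d\in K_d[[\e]]$ form a
ring $R$ of formal pseudodifferential operators, with product
$\sum_\alpha(\partial_k^\alpha a)(\partial^\alpha b)/\alpha!$. Thus $k_i$
represents $\partial_i$ and all coefficients are real. We write $\ord a$ for
the order and $\sigma(a)$ for the principal symbol. The adjoint reverses the
signs of $k_i$ and $|k|$, so $\sigma(a^\dagger)=(-1)^{\ord a}\sigma(a)$.

In the $\e$-adic completion $\hat R$ of $R$, the order may grow with the power
of $\e$. By (c), the linearized field equations have entries in $R$ itself. We
call a symbol {\em polynomial} if its coefficients lie in
$F(k,|k|)[{\rm jets}]$. The {\em dimension} of one of its terms is order plus
weight, and the {\em jet degree} is the number of jet factors.

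Let $\val a$ be the lowest power of $\e$ in $\sigma(a)$. It is additive under
products, and $a$ is a unit exactly if $\val a=0$. If $\val b\geq\val a$, a
left or right multiple of $a$ cancels $\sigma(b)$. Repeating this step lowers
the order indefinitely or leaves a remainder with smaller $\val$ than $a$.
Hence $R$ is Euclidean on both sides. In particular, it has a skew field of
fractions, and its finitely generated torsion-free modules are free.

\subsection{Observables}\label{s:Observables}

A row $u\in R^{12}$ represents the linear observable
$u\cdot(\delta g,\delta\pi)$. Poisson brackets are given by
$\langle u,v\rangle=u\Omega v^\dagger$, with the constant symplectic matrix
$\Omega$. The linearized constraints are four rows $c_A$, independent modulo
$\e$, and $\langle c_A,c_B\rangle=0$ by closure.

Let ${\cal C}$ consist of all rows that have a non-zero multiple in the span
of the $c_A$. It is an isotropic direct summand of rank four, and over $\hat
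R$ it is spanned by the $c_A$. The gauge-invariant observables
\[
 \M={\cal C}^\perp/{\cal C}
\]
form a free module of rank four, whose Gram matrices are invertible over $R$.

For $\xi=(N,N^i)$, let $\delta_\xi$ be the flow of $C[\xi]=H[N]+D[N^i]$. It
acts on rows by $T_\xi u=\delta_\xi u+u\Omega\,C''[\xi]$, where $C''$ is the
Hessian. This action preserves the bracket and ${\cal C}$, and so descends to
$\M$. The commutator of two flows is generated by $C[\zeta]$ with a
field-dependent $\zeta$. On shell, the field dependence adds
$c^\dagger\zeta'+\zeta'^\dagger c$ to the Hessian, where $\zeta'$ is the
linearization of $\zeta$. The first term acts as zero on ${\cal C}^\perp$, and
the second produces only constraints. Therefore
\begin{equation}\label{TT}
 [T_\xi,T_\eta]=T_{\zeta}\quad\mbox{on }\M\,.
\end{equation}
The full time derivative, which also acts on lapse and shift, is denoted by
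$T$. Its matrix $A$ in a basis $e$ is defined by $Te=Ae$.

At $\e=0$, take two transverse-traceless tensors $t_a^{ij}(k)$ of degree zero
and put
\begin{equation}\label{f}
 f_a^\pm=t_a^{ij}\left(\tfrac12\sqrt g\,|k|\,\delta g_{ij}
 \pm\delta\pi_{ij}\right)\,.
\end{equation}
We make these rows gauge invariant by
$u\mapsto u-\langle u,c\rangle\langle\gamma,c\rangle^{-1}\gamma$, with
$\gamma=(g_{ij}\delta\pi^{ij},k^j\delta g_{ij})$. The inverted matrix has a
jet-independent principal symbol, so the result is polynomial. By counting
dimensions, jets and $\Lambda$ enter only terms of lower order. Hence $A$ and
the Gram matrix have order one, with their flat-space principal symbols. These
are block diagonal, with blocks
\begin{equation}\label{classical}
 \omega_\pm=N^ik_i\pm N|k|\qquad\mbox{and}\qquad
 \pm\sqrt g\,|k|\,t_a^{ij}t_{b\,ij}\,.
\end{equation}
The field $K$ can be ordered so that $g_{ij}$ is positive. Each block of the
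Gram symbol is then definite.

\section{Dispersion relations}\label{s:Dispersion}

\subsection{Derivative order}\label{s:Order}

We first show that {\em over $\Frac R$ there is a basis with $\ord A\leq1$}.
The argument combines a reduction in the manner of \cite{Moser} with a trace
computation familiar from the involutivity of characteristics \cite{Gabber}.

Let $E\subset\Frac R$ be the skew field of fractions of differential operators
whose coefficients are phase-space functions of bounded derivative order. By
(c) we may use bases over $E$, which do not depend on $\xi$. Moving the
derivatives $\xi_\alpha$ of $\xi$ to the left gives
$A_\xi=\sum_\alpha\xi_\alpha A^\alpha$, with $A^\alpha$ over $E$ and
$\ord A^\alpha\to-\infty$. Equation (\ref{TT}) reads
\begin{equation}\label{flat}
 [A_\xi,A_\eta]=\delta_\xi A_\eta-\delta_\eta A_\xi-A_\zeta\,.
\end{equation}

Given real numbers $s_a$, say that $A_\xi$ has shifted order at most $\mu$ if
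$\ord(A_\xi)_{ab}\leq\mu+s_a-s_b$. For a fixed basis, the best $\mu$ is the
largest mean of $\ord(A_\xi)_{ab}$ over cycles of indices. It lies in
$\frac1{12}{\mathbb Z}\cup\{-\infty\}$. Suppose that $\mu>1$ in every basis,
and choose a basis that minimizes it. Let $a_\xi=\sum\xi_\alpha a^\alpha$ be
the symbol of shifted order $\mu$, a finite sum. The right-hand side of
(\ref{flat}) has shifted order at most $\mu$, so the $a^\alpha$ commute.

If all $a^\alpha$ were nilpotent, a homogeneous change of basis would make
them strictly triangular. Lift this change to $E$. Every cycle would then
contain an entry below its bound, contradicting minimality. Among the joint
eigenvalues $\omega^r_\xi=\sum\xi_\alpha\omega^{r\alpha}$ there is thus a
non-zero one. It is homogeneous of degree $\mu$ in $k$.

Write $(b,c)=\partial_{k_i}b\,\partial_ic-\partial_ib\,\partial_{k_i}c$. By
(\ref{flat}), $\tr[A_\xi^l,A_\eta]$ has order at most $l\mu<(l+1)\mu-1$. It is
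a sum of commutators of scalar operators, and its component of order
$(l+1)\mu-1$ is $\tr(a_\xi^l,a_\eta)$. This component therefore vanishes.

For commuting matrices, $\tr(b,c)$ is unchanged by a variable conjugation. By
cyclicity of the trace, all additional terms contain $[b,c]$ or its
derivatives. We may thus triangularize both matrices and find
\[
 \sum_r(\omega^r_\xi)^{l-1}\,(\omega^r_\xi,\omega^r_\eta)=0
 \qquad\mbox{for all }l\geq1\,.
\]
Grouping equal eigenvalues and using a Vandermonde determinant gives
$(\omega_\xi,\omega_\eta)=0$ for each of them. The terms with the highest
derivatives of $\xi$ are
$-\sum\omega^\alpha\,\partial_i\xi_\alpha\,\partial_{k_i}\omega_\eta$, with
$|\alpha|$ maximal. For $\omega\neq0$ they vanish only if
$\partial_k\omega_\eta=0$, which contradicts homogeneity of degree $\mu$.

Hence $\mu=1$ can be achieved. The shifts can then be chosen as integers and
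absorbed in the basis by powers of $\partial_1$.

\subsection{Fresnel polynomial}

Let $a$ be the order-one symbol of $A$ in such a basis, and define
\begin{equation}\label{Fresnel}
 P(k_0,k_i)=\det(k_0-a)\,.
\end{equation}
All bases with $\ord A\leq1$ give the same $P$. Indeed, by the Smith normal
form, a change of basis is a product of order-zero matrices with invertible
symbols and a diagonal matrix of powers of $\partial_1$. The former conjugate
$a$. Under the latter, the old and new symbols are block triangular with the
same diagonal blocks.

Moreover, {\em $P$ is a quartic polynomial in $k_\mu$ with coefficients in
${\cal A}$}. To see this, represent the basis $e_b$ and its dual basis $e^c$
by rows, and let $W$ be a common left denominator. For every $l$,
$\langle T^l(We_b),We^c\rangle$ is a differential operator with coefficients
in ${\cal A}$. Its component of order $l+2\ord W$ is
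$\pm\sigma(W)^2(a^l)_{bc}$. The powers of $a$ are thus bounded in every
discrete valuation that is non-negative on ${\cal A}[k]$. The eigenvalues of
$a$, and with them the coefficients of $P$, are integral at all these
valuations. The claim follows because ${\cal A}[k]$ is a Krull domain.

\subsection{Positive frequencies}\label{s:Positive}

Put $Z=(N|k|)^{-1}(T-N^i\partial_i)$ and $Y=Z^2-1$. In a fixed basis of $\M$,
all powers of $Z$ raise the order by at most one common constant, by
Sec.~\ref{s:Order}. Choose the basis to lift (\ref{f}). Then $Y$ lowers the
order modulo $\e$. It follows that $Y^lu\to0$, meaning that its order modulo
each $\e^n$ tends to $-\infty$. The binomial series
\[
 J=Z(1+Y)^{-1/2}
\]
therefore converges to an involution of $\M$.

Its eigenspaces are $\M_\pm=\{u:(Z\mp1)^lu\to0\}$. They are $R$-modules: we
have
\[
 (Z\mp1)^l\,bu=\sum_i\binom li({\rm ad}_Z^i\,b)\,(Z\mp1)^{l-i}u\,,
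\]
and ${\rm ad}_Z^i\,b$ is a polynomial in $Z$ with coefficients of order at
most $\ord b-i$. They are $T$-invariant and have rank two. They are also
orthogonal. Otherwise, conservation of the bracket would imply that
$\omega_+-\omega_-$ annihilates the principal symbol of the lowest
$\e$-coefficient of their pairing.

Over $\hat R$ these constructions do not need (c), and they invert only
jet-independent symbols. Making $f^+$ gauge invariant and applying $(1+J)/2$
gives a polynomial basis $f$ of $\hat\M_+=\hat R\otimes\M_+$. Its order may
grow with the power of $\e$.

We obtain a better basis by Hermite reduction. At $\e=0$, measure orders in
the basis $f$. Definiteness gives $\ord\langle u,u\rangle=2\ord u+1$ for
$u\neq0$, and so
\begin{equation}\label{CS}
 2\ord\langle u,v\rangle\leq\ord\langle u,u\rangle+\ord\langle v,v\rangle
 \qquad(\e=0)\,.
\end{equation}
Among all $R$-bases of $\M_+$, choose one whose Gram matrix
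$\left(\begin{smallmatrix}a&b\\-b^\dagger&c\end{smallmatrix}\right)$ has
minimal $\val a$. By division we arrange that $b=0$ or
$\val b<\val a\leq\val c$. An invertible matrix over $R$ is a product of
elementary matrices and units, so its Dieudonn\'e determinant has $\val=0$:
\begin{equation}\label{det}
 \val\left(a(c+b^\dagger a^{-1}b)\right)=0\,.
\end{equation}
Suppose $b\neq0$. If $\ord(ac)>2\ord b$, then (\ref{det}) gives $\val a=0$,
contradicting $\val b<\val a$. Otherwise the left-hand side of (\ref{det}) is
$2\val b$, so $\val b=0<\val a$. Setting $\e=0$ then lowers the order of $a$
but not that of $b$, contradicting (\ref{CS}). Hence $b=0$, and $a$ and $c$
are units.

These units are skew-adjoint and so have odd order. After rescaling by powers
of $\partial_1$, we have a basis $e$ whose Gram matrix has order one and a
symbol $\theta$ that is definite at $\e=0$. Thus $\theta$ has no non-zero null
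vectors over $K((\e))$, and $\ord\langle u,u\rangle=2\ord u+1$ holds in this
basis on all of $\M_+$. Any two such bases are therefore related by matrices
of order zero. We may choose $e\equiv f$ modulo $\e$.

Conservation of the bracket makes the principal symbol of $A$ symmetric or
skew with respect to $\theta$, so it cannot be nilpotent. If $\ord A=\mu>1$,
then $T^le$ would have order $l\mu$, contradicting Sec.~\ref{s:Order}. We
conclude that {\em in the basis $e$, the matrix $A$ has order one and a
$\theta$-symmetric symbol $a_+$}. The same holds on $\M_-$, and
$P=\det(k_0-a_+)\det(k_0-a_-)$.

\subsection{Light cones}\label{s:Cones}

Write the traceless part of $a_+$ as $\e^jB+O(\e^{j+1})$ with $B\neq0$. Put
$j=\infty$ if it vanishes. The symmetric endomorphism $B$ of the polarization
plane describes the leading birefringence. It does not depend on the choice of
$e$, and is therefore covariant under linear changes of the spatial
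coordinates, including $x^i\mapsto x^i+v^it$.

At $\e=0$ we have $P=Q_0^2$, with $Q_0=(k_0-\omega_+)(k_0-\omega_-)$. As a
function of $k_0$, $P$ has a critical point near $\omega_+$, with critical
value $-2N^2|k|^2\e^{2j}\tr B^2+O(\e^{2j+1})$. Suppose that $P=Q^2+\e^iP'$,
with polynomials $Q=Q_0+O(\e)$ and $P'$. The critical value is then also
$\e^iP'(\omega_+)+O(\e^{i+1})$. If $i<2j$, it follows that $Q_0$ divides $P'$
modulo $\e$, and a change of $Q$ increases $i$.

For $j=\infty$ this procedure gives $P=Q^2$. For finite $j$ it shows that
\begin{equation}\label{quartic}
 |k|^2\tr B^2\ \mbox{ is a quartic polynomial on the light cone, with
 coefficients in }{\cal P}\,.
\end{equation}

\section{Regaining the action}\label{s:Regaining}

\subsection{Expansion}\label{s:Expansion}

We use the following result: Theorem 3 of \cite{BBH1} at ghost number zero,
extended in \cite{BBH2} to general covariant Lagrangians. {\em If a local
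functional of the space-time metric ${\bf g}$ is diffeomorphism invariant
modulo Einstein's equation, it equals $\int\md^4x\sqrt{-{\bf g}}\,{\cal I}$ up
to boundary terms and terms proportional to that equation. Here ${\cal I}$ is
an invariant polynomial in the curvature and its covariant derivatives.} The
range of the undifferentiated tetrad enters the proof only through its de Rham
cohomology, so the result applies to our neighborhood.

Suppose that $S$ has been brought to the form
$S_{\Lambda(\e)}+\e^mS_m+O(\e^{m+1})$. Apply the Noether identities of
$S_{\Lambda(\e)}$ to the field equations. The elimination in
Sec.~\ref{s:Symbols} also works with smooth coefficients, and shows that the
on-shell ring has no $\e$-torsion. We may thus divide by $\e^m$, and find that
$S_m$ is invariant on the classical shell. After eliminating the auxiliary
field $\pi^{ij}$, the quoted result applies. A redefinition at order $\e^m$
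replaces $S_m$ by the integral of an invariant ${\cal I}$.

On shell, ${\cal I}$ is a polynomial in symmetrized derivatives of the Weyl
spinors \cite{Penrose}. Modulo divergences, choose it so that its highest
weight $d$ is minimal. Then choose it so that the least number $n$ of Weyl
factors in its weight-$d$ part is maximal. If $d=0$, we absorb ${\cal I}$ in
$\Lambda(\e)$ and proceed to the next order. It remains to exclude $d>0$.

The terms of weight $d$ with $n$ factors define a Lorentz-invariant polynomial
amplitude $M$ for each assignment of chiralities. Its variables are the
spinors of $n$ null momenta $p_a=\lambda_a\tl_a$. If all these polynomials lay
in the ideal generated by $\sum p_a$, averaging over the Lorentz and
permutation groups would exhibit the terms as a covariant divergence. The
remainder would have more factors or lower weight, contrary to our choice.

There are no scalars with $n=1$. For $n=2$, only the squares of the two Weyl
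spinors survive modulo the ideal. They are topological densities up to a
constant. For $n\geq3$ the ideal is a complete intersection, smooth wherever
$\lambda$ or $\tl$ has rank two, and hence radical. Thus $d>0$ implies
$n\geq3$ and $M\neq0$ for some complex momenta with sum zero.

From now on we enlarge $F$ to the fraction field of formal power series in
$x^\mu$, $g_{ij}-\delta_{ij}$, $N-1$ and $N^i$. It receives the Taylor series
of all smooth coefficients. A field redefinition identifies the on-shell
rings, the rings $\hat R$ and their polynomial symbols. It also identifies the
modules $\hat\M$. Modulo each power of $\e$, their elements are exactly those
linear observables whose time derivatives span a finitely generated module,
since all others produce arbitrarily high time derivatives of $\delta\xi$.
Finally, $\hat\M_+$ is the only $T$-invariant summand with its classical
limit, because $\omega_+\neq\omega_-$.

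On shell, $\sqrt{-{\bf g}}\,{\cal I}=NI$ with a phase-space density $I$.
Modulo $\e^{m+1}$, our theory is therefore equivalent to the one with
constraint $H_{\Lambda(\e)}-\e^mI$. The latter is first class to that order,
since it has the same on-shell ring. Its polynomial basis obeys
\begin{equation}\label{V}
 Tf=(A^0+\e^mV)f+O(\e^{m+1})\,,
\end{equation}
where $A^0$ is the matrix for $H_{\Lambda(\e)}$ and $V$ is polynomial. We lift
$f$ and $A^0$ to all orders with polynomial coefficients, keeping $A^0$ of
order one with scalar principal symbol. If $d>0$ never occurs but $j<\infty$,
we use (\ref{V}) with some $m>j$ and $V=0$.

\subsection{Transport}\label{s:Transport}

Let $\g'$ be the space of $2\times2$ matrices of order at most one. Let
$\g\subset\g'$ consist of those with scalar order-one symbol. Then
$[\g,\g]\subset\g$ and $[\g,\g']\subset\g'$. At $\e=0$, the operator
\[
 \D U=\partial_tU-[A^0,U]
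\]
acts on principal symbols as $\nabla=X-[\Gamma,\cdot\,]$. Here
$X=\partial_t-(\omega_+,\cdot\,)$ is the derivative along null geodesics, and
$\Gamma$ is polynomial of weight at most one. Conservation of the bracket
implies that $\nabla$ commutes with taking $\theta$-adjoints, and so preserves
helicities.

The jets $y$ of weight $a$ are coordinates on the homogeneous polynomial
solutions of degree $a$ of the linearized Einstein equation on flat space. Up
to a factor, the part of $|k|Xy$ that contains jets of weight $a+1$ is given
by the map $k^\mu\partial_\mu$ from degree $a+1$ to degree $a$.

This map is onto. The dual spaces form a finitely generated module over the
polynomials in $\partial_\mu$, on which $\partial_1$ is injective by our
choice of jets. No associated prime contains all $\partial_\mu$, so a generic
null combination is injective. By Lorentz invariance, every non-zero null
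combination is injective.

Let $w$ contain jets of weight $a\geq1$ but no higher ones. By surjectivity,
the coefficients of the new jets in $Xw$ span the derivatives
$\partial w/\partial y$. This has two consequences.
\begin{itemize}
\item[(T1)] An irreducible polynomial $w$ containing jets does not divide
 $Xw$. Thus $\nabla$ raises the order of any pole along $w=0$ by one.
\item[(T2)] If $\nabla u=0$, then $u$ contains no jets. If $u$ also has
 positive degree in $k$, then $u=0$.
\end{itemize}
For the last statement, $\tr u^*u$ is annihilated by $X$, where $u^*$ is the
$\theta$-adjoint. Evaluate the weight-one terms of this equation on flat space
in arbitrary coordinates. They express invariance under $\mathfrak{gl}(4)$,
which acts transitively on pairs of a metric and a null covector. Hence
$\tr u^*u$ is independent of $k$ and must vanish, and so does $u$.

Let $\h$ be $\g$ or $\g'$. Descending in the order, (T2) shows that
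$\D U\in\h$ implies $U\in\h$. Similarly, (T1) shows that $U$ is polynomial
modulo $\h$ if $\D U$ is.

We now compare the bases $e$ and $f$. If $e=(1+\e^iU+\cdots)f$, their matrices
differ by $\e^i\D U+\cdots$. For $i<\min(j,m)$ we obtain $\D U\in\g$, hence
$U\in\g$. Replace $e$ by $\exp(-\e^iU)e$. This preserves $A\in\g'$ as well as
$j$ and $B$. Continuing up to $i=\min(j,m)$, we arrive at
\begin{equation}\label{master}
 \delta_{ij}B\equiv\delta_{im}V+\D U\pmod{\g}\,.
\end{equation}
The theorem follows once this equation is shown to be impossible.

\subsection{Curvature terms}\label{s:Curvature}

Let $m\leq j$. Then $V+\D U\in\h$, with $\h=\g$ for $m<j$ and $\h=\g'$ for
$m=j$. In this subsection we take $U$ modulo $\h$, so that it is polynomial.

The dimension of $V$ is at most $d-1$, and $\D$ raises dimensions by at most
one. The highest-dimensional terms are found by setting $\Lambda=0$ and
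treating explicit coordinates as parameters. Property (T2) holds in this case
too, so $U$ has dimension at most $d-2$. We keep only the terms of highest
dimension.

The first variation of $\int NI$ has jet degree at least $n-1$, and its
Hessian has jet degree at least $n-2$. Thus $V$ starts with a term $V_{n-2}$
of jet degree $n-2$, to which only the Hessian contributes. This term contains
$n-2$ Weyl factors. All terms of $V$ therefore have weight at least two, and
$\ord V\leq d-3$.

A jet-independent term of $U$ would have order $d-2$. It would be parallel,
and so vanishes by (T2). On terms containing jets, the flat-space part $\D_0$
of $\D$ is injective, by the argument that gave (T2). It follows that $U$ has
jet degree at least $n-2$, and
\begin{equation}\label{linear}
 V_{n-2}+\D_0U_{n-2}\in\h\,.
\end{equation}

Evaluate (\ref{linear}) multilinearly on linearized waves $\exp(p_a\cdot x)$,
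$a=3,\ldots,n$, with total momentum $q$. The operator $\D_0$ becomes
multiplication by $q_0+\omega_+(k)-\omega_+(k+q)$. This factor vanishes if
$k=p_1$ and $k+q=-p_2$ are null. In that case $|k|V_{n-2}$ is, up to factors
of order zero, the amplitude with polarizations $t_a$ on legs 1 and 2.

We make $k$ large by the shift of \cite{BCFW},
\[
 \tl_1\to\tl_1+z\tl_2\,,\qquad\lambda_2\to\lambda_2-z\lambda_1\,.
\]
A Lorentz transformation moves the limiting direction $\lambda_1\tl_2$ away
from the poles of the symbols. Equation (\ref{linear}) then says that the
amplitude is $O(z^2)$. For $\h=\g$ its helicity-flip part, in which legs 1 and
2 have equal chirality, is $O(z)$.

With these polarizations, the Weyl spinor of leg 1 behaves as $z^2\lambda_1^4$
or $z^{-2}\tl_1(z)^4$. That of leg 2 behaves as $z^2\tl_2^4$ or
$z^{-2}\lambda_2(z)^4$. If $M$ has legs of both chiralities, we can label them
so that $z^4M(z)=O(z^2)$. Since $M(z)$ is a polynomial, $M=0$. If all
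chiralities agree, $M(z)$ has degree at most two, and at most one for $\h=\g$.

Suppose that all Weyl spinors are $\tl_a^4$, the other case being symmetric.
The shifts are generated by
\[
 E_{ab}=\tl_a\cdot\frac{\partial}{\partial\tl_b}
 -\lambda_b\cdot\frac{\partial}{\partial\lambda_a}\,,
\]
which define an action of ${\rm U}(n)$ on amplitudes \cite{HM}. We have
$E_{aa}M=4M$, and $E_{ab}^3M=0$ for $a\neq b$. For each pair $a,b$, the vector
$M$ thus has weight zero and contains only spins up to two. In an invariant
inner product, the expectation value of $E_{ab}E_{ba}+E_{ba}E_{ab}$ is at most
$12$. That of $\sum_{a\neq b}E_{ab}E_{ba}$ is at most $6n(n-1)$.

Let $M$ have degree $2l$ in $\lambda$, and degree $2\tilde l=2l+4n$ in $\tl$.
In $\sum_{a,b}E_{ab}E_{ba}$, the mixed terms are proportional to
$\sum\lambda_a\tl_a=0$. The terms in $\lambda$ equal the $\mathfrak{gl}(2)$
Casimir, which is $2l^2$ on Lorentz invariants, plus $n-2$ times the degree.
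The same holds for $\tl$. Hence
\[
 \sum_{a\neq b}E_{ab}E_{ba}M=
 \left(2l^2+2\tilde l^2+2(n-2)(l+\tilde l)-16n\right)M\,.
\]
The eigenvalue is at least $12n(n-2)$, with equality only for $l=0$.
Comparison with $6n(n-1)$ leaves $n=3$ and $l=0$, that is,
\begin{equation}\label{cubic}
 d=6\,,\qquad M\propto([12][23][31])^2\,,
\end{equation}
together with the complex conjugate. This amplitude has degree exactly two in
$z$. The case $m<j$ is therefore impossible, and $m=j$ allows only the cubic
Weyl invariant.

\subsection{Birefringence}

It remains to exclude $j\leq m$.

\subsubsection{Spinor form}

We complexify and choose a triad. Write the null covector as $k=\lambda\tl$,
so that $|k|\propto\langle\lambda\tl\rangle$. The circular polarization
vectors are proportional to $\lambda\lambda/|k|$ and $\tl\tl/|k|$. In this
frame $B$ is off-diagonal, with conjugate entries $\phi$ and $\bar\phi$. The
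function $\Phi=|k|\phi$ has bidegree $(6,-2)$ in $(\lambda,\tl)$. By
(\ref{quartic}),
\begin{equation}\label{norm}
 \Phi\bar\Phi\ \mbox{ is a polynomial in jets and spinors, of bidegree }
 (4,4)\,.
\end{equation}

By Sec.~\ref{s:Cones}, $\Phi$ is invariant under the rotations that fix
$(g_{ij},N,N^i)$. The irreducible factors of a rotation-invariant rational
function are invariant themselves. They have even total degree in the spinors,
because jets have integer spin. The only such factor that depends on the
spinors alone is $|k|$.

Taking the helicity-flip component of (\ref{master}) at order one gives
\begin{equation}\label{phi}
 \phi=v+\nabla u\,,
\end{equation}
with a rational function $u$ of bidegree $(5,-3)$. If $j<m$, then $U\in\g'$ by
(T2) and $v=0$. If $j=m$, then $v$ comes from $V$ and the terms of $U$ of
order at least two. It is polynomial of weight at most four. On a single wave
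with $k\cdot q=0$, its weight-four part gives the leading term of
(\ref{cubic}).

Let $a$ be the highest weight of a jet in $u$. Two cases can be excluded at
once. If $v=0$ and $u$ has no jets, the only possible pole of $\Phi$ is along
$|k|=0$. This divisor is self-conjugate, so (\ref{norm}) excludes it. A
polynomial of bidegree $(6,-2)$ vanishes, contrary to $B\neq0$.

Next, let $j=m$ and $a\leq3$. Write the part of $\Phi$ linear in the jets of
weight four as $cr$. Here $c$ is independent of these jets, and $r$ is a
polynomial that is primitive in them. By (\ref{norm}) and Gauss's lemma, $r$
and $\bar r$ have spinor degree at most four. Evaluate on a wave with Weyl
spinor $\mu^4$ and momentum $\mu\tl$. Then $k\cdot q=0$, so $u$ drops out. By
(\ref{cubic}), one of $cr$ and $\bar c\bar r$ becomes a non-zero,
$\mu$-independent multiple of $\langle\lambda\mu\rangle^6$. Thus $r$ or $\bar
r$ has degree at least six in $\lambda$, a contradiction.

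In the remaining cases, $a\geq1$ and $v$ contains no jets of weight above $a$.

\subsubsection{Poles}

We need a condition on the poles of $\phi$. It is a version of the
trivial-monodromy conditions of \cite{DG,GW}. Let $w$ be an irreducible
polynomial containing jets. Allow symbols to be formal Laurent series in $w$,
and call them regular if no negative powers occur.

By (T1), $X$ is transverse to $w=0$. Hence $\D W=W'$ has a regular solution of
the same order for every regular $W'$. Every parallel symbol is regular, and
extends to a solution of $\partial_tC=[A^0,C]$ of the same order, to all
orders in $\e$. Likewise, $f$ can be changed to a basis whose matrix is
exactly $A^0$. The matrix of $e$ is $A^0+\e^jA'$ with $\ord A'\leq1$. There is
thus a Laurent solution $W=1+\sum_{i\geq1}\e^iW_i$ of
\begin{equation}\label{W}
 \partial_tW-[A^0,W]=\e^jA'W\,.
\end{equation}

We can arrange that $\ord W_i\leq i/j$. If this holds below $i$, then
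(\ref{W}) gives $\ord\D W_i\leq i/j$. A principal symbol of $W_i$ of higher
order is therefore parallel, and is removed by $W\mapsto W(1-\e^iC)$.

Let $\Psi=\sum_ls^l\Psi_l$, where $\Psi_l$ is the order-$l$ symbol of
$W_{lj}$. The leading terms of (\ref{W}) give $\nabla\Psi=s\,\sigma(A')\Psi$.
Divide $\Psi$ by $\sqrt{\det\Psi}$ and pass to a parallel helicity frame. We
obtain a solution of
\begin{equation}\label{AKNS}
 X\Psi=s\begin{pmatrix}0&\phi\\ \bar\phi&0\end{pmatrix}\Psi\,,\qquad
 \Psi=1+O(s)\,,
\end{equation}
whose coefficients are Laurent series without logarithms.

Choose $\rho$ vanishing at $w=0$, with $X\rho=1$. Suppose that in this frame
\[
 \phi\propto\rho^\kappa(1+\alpha\rho+\cdots)\,,\qquad
 \bar\phi\propto\rho^{-\kappa}(1+\bar\alpha\rho+\cdots)\,,\qquad\kappa\neq0\,.
\]
We claim that
\begin{equation}\label{equilibrium}
 2(\alpha-\bar\alpha)=\kappa(\alpha+\bar\alpha)\,.
\end{equation}

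By symmetry we may take $\kappa=-b<0$. Reparametrize so that $\phi\bar\phi$ is
constant. Then $\bar\phi\propto\rho^b(1-\gamma\rho+\cdots)$, where $4\gamma$
is the difference of the two sides of (\ref{equilibrium}). After rescaling
$s$, the lower diagonal entry of $\Psi$ obeys
\[
 \psi''-(b/\rho-\gamma+O(\rho))\,\psi'=s^2\psi\,.
\]
Take its even part $1+\sum_{l\geq1}s^{2l}\psi_l$. Multiplication by a series
in $s^2$ removes the constant terms of the $\psi_l$. For $2l\leq b$ we then
have $\psi_l=a_l\rho^{2l}(1+c_l\rho+\cdots)$, with
\[
 2l(2l-1-b)\,a_l=a_{l-1}\,,\qquad
 (2l+1)(b-2l)\,c_l=2l\left(\gamma+(b+1-2l)\,c_{l-1}\right)
\]
and $a_0=1$, $c_0=0$. If $b$ were odd, the first relation could not be solved
at $2l=b+1$. For even $b$, each $c_l$ with $2l<b$ is a non-negative rational
multiple of $\gamma$. The second relation at $2l=b$ then forces $\gamma=0$, as
claimed.

\subsubsection{Highest derivatives}

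Let $y$ denote the jets of weight $a$. Let $\chi=h\cdot\partial u/\partial y
\neq0$ be the derivative of $u$ in a direction $h$, whose components are new
indeterminates. By (\ref{phi}), $\phi$ equals $\chi$ at $h=Xy$, plus a
function of jets of weight at most $a$. Thus $\chi$ is rotation invariant. By
(\ref{norm}) and the surjectivity in Sec.~\ref{s:Transport},
$p=\chi\bar\chi$ is a polynomial of bidegree $(2,2)$.

Replace $y$ by $y+\tau h$, and factor over an algebraic closure:
\[
 \chi(\tau)=\chi_\infty\prod_i(\tau-\tau_i)^{\kappa_i}\,,\qquad
 \bar\chi(\tau)=\bar\chi_\infty\prod_i(\tau-\tau_i)^{\bar\kappa_i}\,.
\]
If $p(\tau)$ has degree $\Delta\geq0$, conjugation gives
$\sum\kappa_i=\sum\bar\kappa_i=\Delta/2$. Since
$\chi(\tau)=\partial_\tau u$, the coefficient $\chi_\infty$ is a multiple of
the leading coefficient of $u(y+\tau h)$. It does not depend on $y$. It is
invariant, as is the leading coefficient
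$p_\infty=\chi_\infty\bar\chi_\infty$ of $p(\tau)$.

Condition (\ref{equilibrium}) holds on this line at every $\tau_i$ with
$p(\tau_i)\neq0$. Such a point is a generic point of a polar divisor $w=0$ of
$\chi$ or $\bar\chi$, and $\bar\kappa_i=-\kappa_i$. The orders of $\phi$ and
$\bar\phi$ along $w$ are at most $\kappa_i$ and $-\kappa_i$. By (\ref{norm})
they equal these values. Writing $\phi=w^{\kappa_i}\phi_1$, we have
\[
 \alpha=\frac{X\phi_1}{\phi_1}+\kappa_i\frac{X^2w}{2Xw}
 +\mbox{terms of weight at most one}\,,
\]
and similarly for $\bar\alpha$. The quantities $Xy$ and $X^2y$ are independent
variables. Set $Xy=Lh$ and $X^2y=0$. To leading order in $L$, $X$ becomes
$L\partial_\tau$ and $\phi$ becomes $L\chi$. Hence
\begin{equation}\label{Stieltjes}
 2\sum_{l\neq i}\frac{\kappa_l-\bar\kappa_l}{\tau_i-\tau_l}
 =\kappa_i\,\frac{p'(\tau_i)}{p(\tau_i)}\,.
\end{equation}
These are equilibrium relations of Stieltjes type, as in \cite{Veselov}.

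We claim that {\em every irreducible factor of the numerator or denominator of
$\chi_\infty$ divides $p_\infty$}. Let $w$ be an irreducible polynomial,
independent of $y$, that does not divide $p_\infty$. Let $\nu$ be the order
along $w$. Then $\nu(p)=0$.

First, $\nu(\chi)=0$. Otherwise $\chi$ or $\bar\chi$, say $\chi$, has a pole
of some order $b$ along $w$. The polynomial $w$ is then invariant and
independent of $h$. It is not the self-conjugate $|k|$, so it contains jets.
Now $u$ has a pole of order at least $b$, and by (T1) $\phi$ has one of order
at least $b+1$. By (\ref{norm}), $\bar\phi$ vanishes to order at least $b+1$,
and so does $\bar\chi$. This contradicts $\nu(p)=0$.

Extend $\nu$ to the algebraic closure. If all $\nu(\tau_i)\geq0$, Gauss's
lemma gives $\nu(\chi_\infty)=\nu(\chi)=0$, as claimed. Otherwise, let
$\Sigma$ be the set of indices with the smallest $\nu(\tau_i)$. All roots of
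$p(\tau)$ have $\nu\geq0$, so (\ref{Stieltjes}) applies to each $i\in\Sigma$.
Multiply it by $\kappa_i\tau_i/2$, sum over $\Sigma$, and pass to the residue
field of $\nu$.

For $l\notin\Sigma$, the ratio $\tau_i/(\tau_i-\tau_l)$ becomes one. For a
pair within $\Sigma$, the two ratios add up to one. Finally,
$\tau_ip'(\tau_i)/p(\tau_i)$ becomes $\Delta$. Put
$s_1=\sum_\Sigma\kappa_i$ and $s_2=\sum_\Sigma\kappa_i^2>0$. Using
$\sum_{l\notin\Sigma}(\kappa_l-\bar\kappa_l)=-2s_1$, we obtain
\[
 (s_1^2-s_2)-2s_1^2=\tfrac12\Delta\,s_2\,.
\]
The left-hand side is negative and the right-hand side is not. This
contradiction proves the claim.

The irreducible factors of $p_\infty$ have even total spinor degree, and their
bidegrees add up to $(2,2)$. Either all these bidegrees have two equal
entries, or all have two even entries. By the claim, the bidegree of
$\chi_\infty$ has the same property. But this bidegree is $(5,-3)$.

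Equation (\ref{master}) is thus impossible in all cases. Hence $d=0$ at every
order, and the successive redefinitions converge as a formal series to one
that maps $S$ to $S_{\Lambda(\e)}$. Also $j=\infty$, so $P=Q^2$ by
Sec.~\ref{s:Cones}. The theorem is proved.

\section{Applications and conclusions}

\subsection{Deformation functions}

The class (a)--(c) contains constraints with non-constant $\beta$. For
instance, $\vartheta=2\pi^i_i/(3\sqrt g)$ is conjugate to $\sqrt g$. Apply to
$H_\Lambda$ the canonical transformation
\[
 \vartheta\mapsto\frac{\sin(\e\vartheta)}{\e}\,,\qquad
 \sqrt g\mapsto\frac{\sqrt g}{\cos(\e\vartheta)}\,,
\]
keeping the unimodular metric and its momentum fixed. The result contains
derivatives of the momentum, and obeys (\ref{HH}) with
$\beta=\cos^{2/3}(\e\vartheta)$. The theorem shows that every deformation in
the class is removable by some formal local change of fields. This includes
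structure functions that are not proportional to $g^{ij}$.

\subsection{Holonomy corrections and non-locality}

A holonomy modification that depends only on connection and curvature
components at a point has finite derivative order. If it satisfies (a), it is
either anomalous or perturbatively equivalent to general relativity in vacuum.

Conversely, let $I$ be the phase-space density of a non-trivial curvature
invariant, such as the cube of the Weyl tensor. Section~\ref{s:Regaining}
shows that $H_\Lambda-\e I$ has no first-class completion satisfying (a) and
(c). Physical corrections to the vacuum dynamics on this phase space need
derivatives of unbounded order. The non-local terms anticipated in \cite{BP}
are therefore necessary.

\subsection{Signature and further modifications}

In Euclidean signature, $|k|$ must be replaced by $(-g^{ij}k_ik_j)^{1/2}$. The
definiteness of (\ref{classical}), on which Sec.~\ref{s:Positive} rests, is
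then lost. The theories of \cite{Bengtsson,Krasnov} show that uniqueness
itself fails in that case, and also for complex constraints.

Our result concerns all orders of the expansion in $\e$. We have not shown that
the redefinition converges, and we make no claim about signature change at
finite curvature. Matter fields, modified diffeomorphism constraints and
additional background structures are also outside the assumptions. Such a
structure is needed for the inverse-triad corrections of \cite{BP}, in which
$\beta$ depends on the undifferentiated metric.

\end{document}
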